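\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\mult{\operatorname{mult}}
\def\supp{\operatorname{supp}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{corollary}{COROLLARY}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem*{maintheorem}{MAIN THEOREM}

\begin{document}

\title[Roots and weights of small multiplicity]
{Roots and weights of small multiplicity for symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\em Mathematics Subject Classification.} 17B67, 17B22, 17B10, 20C08.}

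\keywords{Kac--Moody algebras, root multiplicities, weight multiplicities, dominant weights, KLR algebras.}

\begin{abstract}
We attach to a generalized Cartan matrix a quiver along whose arrows root multiplicities do not decrease.
With this quiver we classify the roots of multiplicity one in all symmetrizable Kac--Moody algebras, and the weights of multiplicity one in all their integrable highest weight modules.
The latter was done in finite type by Berenstein and Zelevinsky.
We then treat arbitrary multiplicities.
Two elementary moves express every root multiplicity as a product of multiplicities of reduced roots.
Apart from affine null roots, a reduced root of multiplicity $m$ has height at most $m^{2+o(1)}$, uniformly in the Cartan matrix, and the exponent $2$ is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The roots of a Kac--Moody algebra, and the weights of its integrable highest weight modules, have simple descriptions \cite{K}.
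Their multiplicities are much less understood.
In indefinite type there are recursions and alternating sums, such as the formula of Berman and Moody \cite{BM}.
There are also closed formulas at low levels for particular algebras, starting with Feingold--Frenkel \cite{FF} and Kac--Moody--Wakimoto \cite{KMW}.
We refer to \cite{CFL} for a survey.

These formulas do not tell us when a multiplicity is small.
The first case is the question in the title of the article of Berenstein and Zelevinsky \cite{BZ}: when is the multiplicity of a weight equal to $1$?
They answered it in 1990 for finite-dimensional semisimple Lie algebras.
To our knowledge, it has remained unanswered for general Kac--Moody algebras, for weights as well as for roots.
In this article we answer it in every symmetrizable type.
We also show that, for each $m$, the corresponding question for multiplicity $m$ comes down to a finite list.

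Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and put $b_{ij}:=-a_{ij}$ for $i\neq j$.
Let $\Gamma(A)$ be the graph on $I$ with one edge $ij$ whenever $b_{ij}\neq0$.
Real roots have multiplicity one.
Every positive imaginary root is conjugate to a unique element $\beta=\sum\beta_i\alpha_i$ of the fundamental set $K$ in \eqref{equ::K}, so we may restrict our attention to $K$.
A set of vertices is a \emph{string} in $\supp\beta$ if it forms a Dynkin diagram $u_1,\ldots,u_r$ of type $A_r$ and the edges of $\supp\beta$ leaving it are as follows: one arbitrary edge at $u_1$, and at most one further edge $u_rv$, which must have $b_{u_rv}=1$.

The \emph{truncation} of $A$ at $\beta$ is the matrix on $\supp\beta$ obtained by replacing each $b_{ij}$ by $\min(b_{ij},\beta_i)$.
A positive root $\beta$ is \emph{reduced} if it lies in the fundamental set of its truncation and no vertex of coefficient $1$ disconnects its support.
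Our result is the following.

\begin{maintheorem}
Let $A$ be a symmetrizable generalized Cartan matrix.
\begin{enumerate}
\item A root $\beta\in K$ has multiplicity one if and only if one of the following holds:
\begin{itemize}
\item $\supp\beta$ is a tree and each connected component of $\{i\mid\beta_i\geq2\}$ is a string,
\item $\beta=2\alpha_i+2\alpha_j$ with $b_{ij},b_{ji}\geq2$, or $\beta=4\alpha_i+2\alpha_j$ with $b_{ij}\geq4$ and $b_{ji}=1$,
\item $\beta=n\delta$ and $\supp\beta$ has type $A_1^{(1)}$, $A_2^{(2)}$, $D_{\ell+1}^{(2)}$ with $2\nmid n$, or $D_4^{(3)}$ with $3\nmid n$.
\end{itemize}
\item The moves (R1) and (R2) of Subsection \ref{sec::reduction} express the multiplicity of any positive root as a product of multiplicities of reduced roots.
There is an absolute constant $c$ with the following property.
If $\beta$ is a reduced root of multiplicity $m$ whose truncation is not of affine type, then $m\geq2$ and
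$$
\max_i\beta_i\leq c\,m(\log m)^c,\qquad |\supp\beta|\leq c\,m(\log m)^c .
$$
\end{enumerate}
\end{maintheorem}

The constant $c$ does not depend on $A$.
Hence, among all symmetrizable Kac--Moody algebras, only finitely many non-affine truncations carry a reduced root of a given multiplicity $m$.
The height of such a root is at most $m^{2+o(1)}$.
Example \ref{ex::sharp} shows that these bounds are optimal up to the logarithmic factors.
We do not compute the finite lists for $m\geq2$.

Apart from \cite{BZ}, the closest earlier results compare different root spaces of one algebra.
Marquis \cite{M} proved that $\mult(\alpha+\beta)\geq\max(\mult\alpha,\mult\beta)$ for distinct positive imaginary roots with $(\alpha,\beta)<0$, and growth along imaginary root strings is studied in \cite{CCMTZ}.
Upper bounds for root multiplicities are discussed in \cite{CFL,T}.
In affine type, the multiplicities of various families of dominant maximal weights are computed in \cite{JM,KLO}.

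Our method comes from the work of Ariki, Song and Wang \cite{ASW} on the representation type of cyclotomic quiver Hecke algebras of type $A^{(1)}_\ell$.
They arrange the dominant maximal weights in a quiver and factor each arrow into steps $\mu\to\mu-\alpha_i$ with $\langle h_i,\mu\rangle\geq1$.
Wildness survives such a step, and it survives an increase of the level.
Their classification then follows from the study of a few minimal cases.
We use the same two kinds of monotonicity for multiplicities, in arbitrary type.
Raising the level becomes a special case of raising an entry $b_{ij}$, and the outcome is that multiplicities are monotone for an order resembling the minor order on graphs (Corollary \ref{cor::minor}).
In finite type, monotonicity in the dominant weight is classical and is already used in \cite{BZ}; see also \cite{S} for the poset of dominant weights.
The remaining work is to show that a short list of minors cannot be avoided.

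A weight multiplicity is a root multiplicity for a matrix with one more vertex.
Given a dominant integral weight $\Lambda$, we add a vertex $\infty$ with $b_{i\infty}=\langle h_i,\Lambda\rangle$.
Let $R^\Lambda(\beta)$ be the cyclotomic quiver Hecke algebra attached to $\Lambda$ and $\beta$, over any field.

\begin{corollary}
Let $A$ be symmetrizable and let $\Lambda-\beta$ be a dominant weight of $V(\Lambda)$.
The following are equivalent.
\begin{enumerate}
\item $\dim V(\Lambda)_{\Lambda-\beta}=1$.
\item $R^\Lambda(\beta)$ has exactly one simple module up to isomorphism.
\item The support of $\alpha_\infty+\beta$ is a tree in which each connected component of $\{i\mid\beta_i\geq2\}$ is a string.
\end{enumerate}
\end{corollary}

Thus the four families of \cite{BZ}, which occur in types $A$, $B$ and $G_2$, are instances of a single pattern, and this pattern accounts for all symmetrizable types.

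Section 2 collects the facts that we use about Kac--Moody algebras and classical Lie algebras.
The quiver and the minors are introduced in Section 3.
Section 4 contains the reduction moves and splits the proof into three steps, which are carried out in Sections 5, 6 and 7.
Weight multiplicities and cyclotomic quiver Hecke algebras are treated in Section 8.

\subsection*{Conventions}
Lie algebras are over $\C$, index sets are finite, and $\log$ is the logarithm to base $2$.
We write $p(n)$ for the number of partitions of $n$, and $C_t:=\frac1{t+1}\binom{2t}{t}$.
Finite Dynkin diagrams are numbered as in Bourbaki, and affine ones are named as in \cite{K}.

\section{Preliminaries}
In this section we fix notation and recall known results.
Matrices that are not symmetrizable will appear as minors, so we allow them throughout.

\subsection{Root multiplicities}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and $Q_+:=\sum_{i\in I}\Z_{\geq0}\alpha_i$.
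For $\gamma=\sum\gamma_i\alpha_i$ we have
$$
\langle h_i,\gamma\rangle=2\gamma_i-\sum_{j\neq i}b_{ij}\gamma_j .
$$
We write $\gamma\leq\beta$ if $\beta-\gamma\in Q_+$, and $A_L$ for the submatrix on $L\subseteq I$.
An edge $ij$ of $\Gamma(A)$ is \emph{simple} if $b_{ij}=b_{ji}=1$, and \emph{multiple} otherwise.
A multiple edge counts as one edge, so it is not a cycle.
The fundamental set is
\begin{equation}\label{equ::K}
K=K(A):=\{0\neq\beta\in Q_+\mid\supp\beta\text{ is connected},\ \langle h_i,\beta\rangle\leq0\text{ for all }i\}.
\end{equation}

Let $\n(A)$ be the $Q_+$-graded Lie algebra with generators $e_i$ and relations $(\operatorname{ad}e_i)^{b_{ij}+1}e_j=0$ for $i\neq j$.
We put
$$
m_A(\gamma):=\dim\n(A)_\gamma .
$$
This number depends only on $\gamma$ and $A_{\supp\gamma}$.
If $A$ is symmetrizable, it is the multiplicity of $\gamma$ in $\g(A)$, by the Gabber--Kac theorem \cite[Theorem 9.11]{K}.
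For any $A$, the algebra $\n(A)$ is the positive part of the Lie algebra defined by the Chevalley--Serre relations, and the adjoint representation of that algebra is integrable \cite[Sections 1.2, 1.3]{Ku}.
The representation theory of $\mathfrak{sl}_2$ therefore gives the following.

\begin{Lemma}\label{lem::sl2}
Suppose that $\gamma\in Q_+$ is not a multiple of $\alpha_i$.
Then $m_A(\gamma)=m_A(\gamma-\langle h_i,\gamma\rangle\alpha_i)$.
If $\langle h_i,\gamma\rangle<0$, then $m_A(\gamma)\leq m_A(\gamma+\alpha_i)$.
\end{Lemma}

\subsection{Affine and indefinite types}
We need the following results from Kac's book.

\begin{Prop}[{\cite[Theorems 4.3, 4.8, 5.4, Corollaries 7.4, 8.3, 11.12]{K}}]\label{prop::kac}
Suppose that $\Gamma(A)$ is connected.
\begin{enumerate}
\item Let $v$ be a vector with positive entries.
If $Av\leq0$, then $A$ is not of finite type.
If $Av\geq0$ and $A$ is not of finite type, then $A$ is affine.
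If $A$ is affine and either $Av\geq0$ or $Av\leq0$, then $Av=0$.
\item Let $A$ be of affine type $X_N^{(r)}$ with $\ell+1$ vertices.
The coefficients of the null root $\delta$ are at most $6$, and one of them is $1$.
We have $m_A(n\delta)=\ell$ if $r\mid n$, and $m_A(n\delta)=(N-\ell)/(r-1)$ otherwise.
The spaces $\g_{n\delta}$ with $n\neq0$ and the canonical central element span a Heisenberg algebra.
\item Every element of $K$ is an imaginary root.
If $A$ is symmetrizable and $\gamma$ is a positive imaginary root with $(\gamma,\gamma)<0$, then $\bigoplus_{n\geq1}\g_{n\gamma}$ is a free Lie algebra.
\end{enumerate}
\end{Prop}

\subsection{Highest weight modules inside $\n(A)$}
Let $L\subseteq I$, and let $\Lambda=\sum_{i\in L}k_i\Lambda_i$ be a dominant integral weight for $A_L$.
We put
$$
V(\Lambda):=U(\n(A_L))\Big/\sum_{i\in L}U(\n(A_L))\,e_i^{k_i+1},
$$
and we write $V(\Lambda)_{\Lambda-\gamma}$ for its part of degree $\gamma$.
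If $A_L$ is symmetrizable, this is the integrable irreducible module of highest weight $\Lambda$, with the $e_i$ acting as lowering operators \cite[Corollary 10.4]{K}.
We call $\max_i\gamma_i$ the \emph{depth} of the weight $\Lambda-\gamma$.
In a subquotient of $V(\Lambda)\otimes V(\Lambda')$, depth is measured from $\Lambda+\Lambda'$.

For $j\notin L$, put $\Lambda^j:=\sum_{i\in L}b_{ij}\Lambda_i$.
The next lemma is the familiar description of levels one and two; see \cite{FF,KMW,BKM}.

\begin{Lemma}\label{lem::levels}
Grade $\n(A)$ by the degrees in the generators $e_j$ with $j\notin L$.
\begin{enumerate}
\item The part of degree $\alpha_j$ is $V(\Lambda^j)$.
\item If $A_L$ is of finite type, $j\neq j'$ and $b_{jj'}=0$, then the part of degree $\alpha_j+\alpha_{j'}$ is $\bigl(V(\Lambda^j)\otimes V(\Lambda^{j'})\bigr)/V(\Lambda^j+\Lambda^{j'})$.
\item If $A_L$ is of finite type, $i$ is the only neighbour of $j$ in $L$, and $b_{ji}=1$, then the part of degree $2\alpha_j$ is $\bigl(\bigwedge^2V(\Lambda^j)\bigr)/V(2\Lambda^j-\alpha_i)$.
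\end{enumerate}
\end{Lemma}
\begin{proof}
First impose only the relations $(\operatorname{ad}e_i)^{b_{ik}+1}e_k=0$ with $i\in L$.
By its universal property, the resulting algebra is the semidirect product of $\n(A_L)$ and the free Lie algebra on $\bigoplus_{j\notin L}V(\Lambda^j)$.
The relations that remain have total degree at least $2$, which proves (1).
The only one of degree $\alpha_j+\alpha_{j'}$ in (2) is $[e_j,e_{j'}]$, and the only one of degree $2\alpha_j$ in (3) is $[e_j,[e_j,e_i]]$.
These are highest weight vectors of weights $\Lambda^j+\Lambda^{j'}$ and $2\Lambda^j-\alpha_i$.
\end{proof}

When $L$ is disconnected, $V(\Lambda^j)$ is a tensor product over its components.
This gives a product formula.

\begin{Cor}\label{cor::cut}
Suppose that $\gamma_j=1$, and let $L_1,\ldots,L_k$ be the connected components of $\supp\gamma\setminus\{j\}$.
Then $m_A(\gamma)=\prod_sm_A(\alpha_j+\gamma|_{L_s})$.
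\end{Cor}

\begin{Lemma}\label{lem::scaling}
If $\dim V(\Lambda)_{\Lambda-\gamma}\geq k+1$, then $\dim V(x\Lambda)_{x\Lambda-x\gamma}\geq xk+1$ for every integer $x\geq1$.
\end{Lemma}
\begin{proof}
The graded dual of $U(\n(A_L))$ is a polynomial ring.
The transpose of right multiplication by $e_i$ is a derivation $\partial_i$ of this ring, and the dual of $V(\Lambda)$ is the common kernel of the operators $\partial_i^{k_i+1}$.
By the Leibniz rule, a product of $x$ elements of this kernel lies in the dual of $V(x\Lambda)$.
Choose $k+1$ elements of degree $\gamma$ with distinct leading monomials for some monomial order.
Their products of length $x$ have at least $xk+1$ distinct leading monomials.
\end{proof}

We mostly use Lemma \ref{lem::scaling} through Lemma \ref{lem::levels} (1).
If $j$ has coefficient $1$, then \emph{scaling by $x$ at $j$} multiplies all the other coefficients and all the entries $b_{ij}$ by $x$.
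It turns a multiplicity at least $k+1$ into a multiplicity at least $xk+1$.

\subsection{Weight multiplicities in classical types}
For vertices $a,b$ of a finite Dynkin diagram, the \emph{quadratic modules} are
$$
V(\Lambda_a+\Lambda_b),\qquad
\frac{V(\Lambda_a)\otimes V(\Lambda_b)}{V(\Lambda_a+\Lambda_b)},\qquad\text{and, if }a=b,\quad
\frac{\bigwedge^2V(\Lambda_a)}{V(2\Lambda_a-\alpha_a)} .
$$
The \emph{spin vertices} are $r$ in type $B_r$, and $r-1$ and $r$ in type $D_r$.
Type $C_r$ has none.
In type $A_r$ we put $\Lambda_0=\Lambda_{r+1}=0$.

\begin{Lemma}\label{lem::classical}
Let $t,n\geq1$.
\begin{enumerate}
\item In type $A_r$, let $t+3\leq a\leq b\leq r-t-2$.
Each quadratic module has a weight of depth at most $t+3$ and multiplicity at least $C_t$.
\item In type $B_r$, $C_r$ or $D_r$, let $k\geq2t$ be a vertex which is not a spin vertex.
Then $V(\Lambda_k)$ has a weight of depth at most $2t$ and multiplicity at least $C_t$.
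\item If $r\geq2t+6$ and $a,b$ are spin vertices, each quadratic module has a weight of depth at most $2t+6$ and multiplicity at least $C_t$.
\item In type $A_r$, let $s\geq2$ and $n+s\leq r+1$.
The weight $\Lambda_{n+s}$ of $V(n\Lambda_1+\Lambda_s)$ has depth $n$ and multiplicity at least $n+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use the standard decompositions of products of exterior powers and of spin modules; see \cite{FH} and \cite[Reference Chapter, Table 5]{OV}.

(1) The three modules contain $V(\Lambda_{a-e}+\Lambda_{b+e})$ with $e=0,1,3$ respectively.
The multiplicity of $\Lambda_{a-e-t}+\Lambda_{b+e+t}$ in this constituent is the number of standard tableaux with two columns, of lengths $b-a+2e+t$ and $t$.
This number is at least $C_t$.

(2) and (3). For $2t\leq k\leq r$, consider the weight $\epsilon_1+\cdots+\epsilon_{k-2t}$ of $V(\epsilon_1+\cdots+\epsilon_k)$.
In the orthogonal types its multiplicity is $\binom{r-k+2t}{t}$, or half of this number if $k=r$ in type $D_r$.
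In type $C_r$ it is $\binom{r-k+2t}{t}-\binom{r-k+2t}{t-1}$.
All these numbers are at least $C_t$, which proves (2).
Up to the diagram symmetry of $D_r$, each module in (3) contains $V(\epsilon_1+\cdots+\epsilon_k)$ for some $k\geq r-6$.
Indeed, we may take $k=r,\ r-1,\ r-2$ respectively in type $B_r$.
In type $D_r$ we may take $k=r,\ r-2,\ r-6$ if $a=b$, and $k=r-1,\ r-3$ if $a\neq b$.

(4) The multiplicity is the number $\binom{n+s-1}{s-1}$ of standard tableaux of shape $(n+1,1^{s-1})$.
\end{proof}

\section{Dominant pairs}
Here we construct the quiver and derive from it the monotonicity on which the rest of the article depends.

\subsection{A quiver on $Q_+$}
\begin{Defn}
A \emph{pair} $(A,\beta)$ consists of a generalized Cartan matrix $A$ with $\Gamma(A)$ connected and an element $\beta\in Q_+$ with $\supp\beta=I$.
It is \emph{dominant} if $\langle h_i,\beta\rangle\leq0$ whenever $\beta_i\geq2$.
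It is \emph{null} if $A$ is affine and $\beta=n\delta$ with $n\geq2$.
\end{Defn}

No condition is imposed at the vertices of coefficient $1$.
This allows us to treat roots in $K$ and dominant weights together.
Note that a pair with a coefficient equal to $1$ is never null.

\begin{Defn}
The quiver $\vec C(A)$ has vertex set $Q_+\setminus\{0\}$, and it has an arrow $\gamma\rightarrow\gamma+\alpha_i$ whenever $\langle h_i,\gamma\rangle<0$.
\end{Defn}

These arrows correspond to the elementary steps into which the arrows of \cite[Subsection 3.2]{ASW} are factored.
The next proposition plays the role of the connectedness results proved there.

\begin{Prop}\label{prop::path}
Let $(A,\beta)$ be dominant and not null.
For every $0\neq\gamma\leq\beta$ in $Q_+$, there is a directed path from $\gamma$ to $\beta$ in $\vec C(A)$.
\end{Prop}
\begin{proof}
Let $\gamma\neq\beta$ and $S:=\{i\mid\gamma_i<\beta_i\}$.
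By induction on the height of $\beta-\gamma$, it is enough to find $i\in S$ with $\langle h_i,\gamma\rangle<0$.
Assume that there is none.

A vertex outside $\supp\gamma$ lies in $S$, so it has no neighbour in $\supp\gamma$.
Since $\Gamma(A)$ is connected, $\supp\gamma=I$.
Hence $\beta_i\geq2$ for $i\in S$, and therefore $\langle h_i,\beta-\gamma\rangle\leq0$ for $i\in S$.
Let $S'$ be a connected component of $S=\supp(\beta-\gamma)$.
By Proposition \ref{prop::kac} (1), $A_{S'}$ is not of finite type.

For $i\in S'$ we have $\langle h_i,\gamma|_{S'}\rangle\geq\langle h_i,\gamma\rangle\geq0$, and the first inequality is strict if $i$ has a neighbour outside $S'$.
By Proposition \ref{prop::kac} (1) again, $A_{S'}$ is affine and $S'=I$.
Thus all coefficients of $\beta$ are at least $2$ and $A\beta\leq0$.
It follows that $\beta=n\delta$ with $n\geq2$, a contradiction.
\end{proof}

\subsection{Minors}
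\begin{Defn}
A \emph{minor} of $A$ is a generalized Cartan matrix $A'$ on a subset $I'\subseteq I$ with $b'_{ij}\leq b_{ij}$ for all $i\neq j$ in $I'$.
If in addition $0\neq\gamma\leq\beta$ and $\supp\gamma\subseteq I'$, we call $(A',\gamma)$ a minor of $(A,\beta)$.
\end{Defn}

In passing to a minor we may delete vertices and edges, lower the entries $b_{ij}$, and lower coefficients.

\begin{Cor}\label{cor::minor}
Let $(A,\beta)$ be dominant and not null.
Then $m_{A'}(\gamma)\leq m_A(\beta)$ for every minor $(A',\gamma)$.
In particular, $m_A(\beta)\geq1$.
\end{Cor}
\begin{proof}
Since $\n(A')$ is a quotient of $\n(A)$, we have $m_{A'}(\gamma)\leq m_A(\gamma)$.
Proposition \ref{prop::path} and Lemma \ref{lem::sl2} give $m_A(\gamma)\leq m_A(\beta)$.
\end{proof}

The two inequalities in this proof are the counterparts of the two reduction lemmas in \cite[Subsection 4.2]{ASW}.
Null pairs have to be excluded, because $m_A(3\delta)<m_A(2\delta)$ in type $D^{(2)}_{\ell+1}$.

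\subsection{Arms}
An \emph{arm} at $u_0$ is a path $u_0,u_1,\ldots,u_r$ of simple edges, with $r\geq0$, such that no other edge meets $u_1,\ldots,u_r$.
We put $x_s:=\beta_{u_s}$ for $s\leq r$, and $x_s:=0$ for $s>r$.
The \emph{slope} of the arm is $\sigma:=x_0-x_1$.

\begin{Lemma}\label{lem::arm}
Let $(A,\beta)$ be a pair with an arm such that $\langle h_{u_s},\beta\rangle\leq0$ for $1\leq s\leq r$.
Then $x_0>x_1>\cdots>x_{r+1}=0$, and $x_d\geq x_0-d\sigma$ for all $d\geq0$.
In particular, if $x_0>d\sigma$, then $(x_0,\ldots,x_d)\geq(d+1,d,\ldots,1)$ termwise.
\end{Lemma}
\begin{proof}
The differences $x_s-x_{s+1}$ are non-increasing in $s$, and $x_r-x_{r+1}\geq1$.
\end{proof}

\section{Root multiplicities of Kac--Moody algebras}
We first describe the two moves that lead to reduced roots.
After that, we divide the proof into steps and state the results in the form in which they will be proved.

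\subsection{Reduction to reduced roots}\label{sec::reduction}
The relation $(\operatorname{ad}e_i)^{b_{ij}+1}e_j=0$ has degree $b_{ij}+1$ in $e_i$.
It therefore has no effect in degrees $\leq\beta$ when $b_{ij}\geq\beta_i$.
This proves the following.

\begin{Lemma}\label{lem::truncation}
Replacing some of the $b_{ij}$ with $i,j\in\supp\beta$ by $\min(b_{ij},\beta_i)$ does not change $m_A(\gamma)$ for any $\gamma\leq\beta$.
\end{Lemma}

Let $\beta$ be a positive root which is not simple.
We consider two moves.
\begin{enumerate}
\item[(R1)] If $\beta_j=1$ and $\supp\beta\setminus\{j\}$ has components $L_1,\ldots,L_k$ with $k\geq2$, replace $\beta$ by the elements $\alpha_j+\beta|_{L_s}$, $1\leq s\leq k$.
\item[(R2)] If $\kappa:=\sum_{j\neq i}\min(b_{ij},\beta_i)\beta_j$ is smaller than $2\beta_i$, replace the coefficient $\beta_i$ by $\kappa-\beta_i$.
\end{enumerate}
The move (R2) is a simple reflection for the truncated matrix.
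By definition, $\beta$ is reduced exactly when neither move applies.

\begin{Prop}\label{prop::reduction}
Repeated use of {\rm(R1)} and {\rm(R2)} turns any positive root $\beta$ into a finite family of simple or reduced roots.
The product of their multiplicities is the multiplicity of $\beta$.
\end{Prop}
\begin{proof}
The product of the multiplicities is preserved by (R1) according to Corollary \ref{cor::cut}, and by (R2) according to Lemmas \ref{lem::sl2} and \ref{lem::truncation}.
In particular, all the new elements are positive roots.
They have smaller height, so the process stops.
\end{proof}

\begin{Defn}
A pair $(A,\beta)$ is \emph{reduced} if $\beta\in K(A)$, $b_{ij}\leq\beta_i$ for all $i\neq j$, and every cut vertex of $\Gamma(A)$ has coefficient at least $2$.
\end{Defn}

A reduced root and its truncation form a reduced pair with the same multiplicity.

\subsection{Main strategy}
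Let $(A,\beta)$ be dominant and not null, and put $m=m_A(\beta)$.
By Corollary \ref{cor::minor}, no minor has multiplicity greater than $m$.
We exploit this in three steps.

\textbf{Step 1:}
We exhibit four families of minors with large multiplicity.
They restrict the shape of $\Gamma(A)$ in terms of $m$.

\textbf{Step 2:}
We treat $m=1$.
Step 1 leaves only trees with a single branch vertex or a single multiple edge, and these are settled by Lemma \ref{lem::arm}.

\textbf{Step 3:}
We bound the size of a reduced pair.
The vertices with large coefficient form diagrams of finite type, and the rest of the graph produces modules over these diagrams.
Unless the coefficients are small, one of those modules has a weight of multiplicity greater than $m$.

\subsection{Main result}
\begin{Theorem}\label{theo::one}
A dominant pair $(A,\beta)$ has $m_A(\beta)=1$ if and only if one of the following holds.
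\begin{enumerate}[\rm(a)]
\item $\Gamma(A)$ is a tree and each connected component of $\{i\mid\beta_i\geq2\}$ is a string.
\item $\beta=2\alpha_i+2\alpha_j$ with $b_{ij},b_{ji}\geq2$, or $\beta=4\alpha_i+2\alpha_j$ with $b_{ij}\geq4$ and $b_{ji}=1$.
\item $\beta=n\delta$ and $A$ has type $A_1^{(1)}$, $A_2^{(2)}$, $D_{\ell+1}^{(2)}$ with $2\nmid n$, or $D_4^{(3)}$ with $3\nmid n$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{theo::bound}
There is an absolute constant $c$ with the following property.
Let $(A,\beta)$ be a reduced pair which is not null, where $A$ is the truncation at $\beta$ of a symmetrizable matrix.
Then $m:=m_A(\beta)\geq2$, and both $\max_i\beta_i$ and $|I|$ are at most $c\,m(\log m)^c$.
\end{Theorem}

Theorem \ref{theo::one} is proved in Section \ref{sec::step2}, and Theorem \ref{theo::bound} in Section \ref{sec::step3}.
Together with Proposition \ref{prop::reduction}, they give the Main Theorem.

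\begin{example}\label{ex::sharp}
Let $n\geq2$.
To the diagram $A_{n+1}$ we add a vertex $0$ with $b_{01}=b_{10}=n$ and $b_{02}=b_{20}=1$.
The root
$$
\beta=\alpha_0+n\alpha_1+n\alpha_2+(n-1)\alpha_3+\cdots+2\alpha_n+\alpha_{n+1}
$$
is reduced, and its truncation is not affine.
By Lemma \ref{lem::levels} (1), its multiplicity is that of the zero weight in $V(n\Lambda_1+\Lambda_2)$, namely $m=n+1$.
Its largest coefficient is $m-1$, its support has $m+1$ vertices, and its height is $m(m+1)/2$.
\end{example}

\section{Proof of Step 1}
In this section $(A,\beta)$ is dominant and not null, and $m=m_A(\beta)$.
From now on we use Corollary \ref{cor::minor} without further mention.

\begin{Lemma}\label{lem::cycle}
Every cycle of $\Gamma(A)$ has length at most $m+1$.
A spanning tree of $\Gamma(A)$ omits at most $(\log m)^2$ edges.
\end{Lemma}
\begin{proof}
A cycle of length $r$ gives the minor $(A^{(1)}_{r-1},\delta)$, which has multiplicity $r-1$.

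For the second claim, lower all coefficients to $1$.
By Corollary \ref{cor::cut}, the multiplicity is then a product over the blocks of $\Gamma(A)$, while the number of omitted edges is a sum over the blocks.
So we may assume that $\Gamma(A)$ has no cut vertex.

Fix a vertex $j$ and put $L=I\setminus\{j\}$.
The multilinear part of $U(\n(A_L))$ has a basis of monomials indexed by the acyclic orientations of $L$.
Passing to $V(\Lambda^j)$ removes the orientations that have a source not adjacent to $j$.
Hence the multiplicity is the number of acyclic orientations of $\Gamma(A)$ whose only source is $j$; compare \cite{VV}.

List the vertices, starting with $j$, so that each later vertex $v$ has $d_v\geq1$ earlier neighbours.
Given an orientation of the earlier vertices and a linear extension of it, we may insert $v$ directly after any one of these neighbours.
The resulting orientations are distinct, so $m\geq\prod_vd_v$.
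In particular, at most $\log m$ of the $d_v$ exceed $1$.

Since $L$ is connected, there is such a list in which every vertex after the second has an earlier neighbour in $L$.
For this list, all but one of the neighbours of $j$ have $d_v\geq2$.
Thus $j$ has degree at most $1+\log m$.
As $j$ was arbitrary, $d_v-1\leq\log m$ for all $v$.
The number of omitted edges is $\sum_v(d_v-1)\leq(\log m)^2$.
\end{proof}

\begin{Lemma}\label{lem::star}
Let $C\subseteq I$ be a connected set on which all coefficients are at least $2$.
If $d\geq1$ vertices outside $C$ are adjacent to $C$, then $m\geq2^{d-1}-d$.
\end{Lemma}
\begin{proof}
Let $A'$ be the minor formed by a spanning tree of $C$ and one edge to each of the outer vertices $1,\ldots,d$, with all edges simple.
Then $\theta:=\sum_{i\in C}\alpha_i$ is a real root, $(\theta,\alpha_s)=-1$, and $\theta-\alpha_s$ is not a root, for $1\leq s\leq d$.
As in \cite{FN}, the root vectors for $\pm\theta,\pm\alpha_1,\ldots,\pm\alpha_d$ satisfy the defining relations for the star with centre $0$ and leaves $1,\ldots,d$.
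The resulting homomorphism has a graded kernel containing no generator, so it is injective on root spaces \cite[Proposition 1.7]{K}.
Hence $m$ is at least the multiplicity of $2\alpha_0+\alpha_1+\cdots+\alpha_d$ for the star.

Apply Lemma \ref{lem::levels} (1) with $j=d$.
For $S\subseteq\{1,\ldots,d-1\}$ with $|S|\geq2$, consider the words $w'e_0we_0$, where $w$ lists the letters of $S$ in some order and $w'$ lists the remaining letters.
Let $\phi_S$ be the linear form on the free algebra that sums the coefficients of these words.
None of these words contains $e_0e_0$ or $e_0e_se_0$, and each ends with exactly one $e_0$.
Their set is stable under interchanging adjacent letters $e_s,e_t$ with $s,t\neq0$.
Therefore $\phi_S$ descends to $V(\Lambda_0)$.
The $2^{d-1}-d$ forms $\phi_S$ have disjoint supports, so they are linearly independent.
\end{proof}

Let $v$ be an extremity of a path in $\Gamma(A)$.
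A \emph{terminal} at $v$ is one of the following, formed by vertices off the path:
\begin{enumerate}
\item[(F)] two neighbours of $v$;
\item[(O)] a neighbour $j$ with $b_{vj}\geq2$;
\item[(I)] a neighbour $j$ with $b_{jv}\geq2$ and $\beta_j\geq2$.
\end{enumerate}

\begin{Lemma}\label{lem::terminal}
Let $v_1,\ldots,v_r$, with $r\geq1$, be a path on which all coefficients are at least $2$.
If there are disjoint terminals at $v_1$ and at $v_r$, then $m\geq r+1$.
\end{Lemma}
\begin{proof}
Keep only the path and the edges to the two terminals.
Lower the entries named in (O) and (I) to $2$, and the other entries on these edges to $1$.
Give coefficient $2$ to the path and to any terminal of type (I), and coefficient $1$ to the vertices of the other terminals.
We obtain the following minors, whose multiplicities are given by Proposition \ref{prop::kac} (2).
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
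\text{terminals}&\rm FF&\rm FO&\rm FI&\rm OO&\rm OI&\rm II\\ \hline
\text{type}&D^{(1)}_{r+3}&A^{(2)}_{2r+3}&B^{(1)}_{r+2}&C^{(1)}_{r+1}&A^{(2)}_{2r+2}&D^{(2)}_{r+2}\\
\text{root}&\delta&\delta&\delta&\delta&\delta&2\delta\\
\text{multiplicity}&r+3&r+1&r+2&r+1&r+1&r+1
\end{array}
$$
\end{proof}

\begin{Lemma}\label{lem::partition}
If $(A,\beta)$ has a minor $(D,n\delta)$ with $D$ affine and supported on a proper subset of $I$, then $m\geq p(n)$.
\end{Lemma}
\begin{proof}
Add to the minor one adjacent vertex $j$, with coefficient $1$.
The module $V(\Lambda^j)$ has positive level, so its highest weight vector generates a Fock module over the Heisenberg algebra of Proposition \ref{prop::kac} (2).
Since $\g_{k\delta}\neq0$ for all $k\geq1$, we get $\dim V(\Lambda^j)_{\Lambda^j-n\delta}\geq p(n)$.
\end{proof}

\section{Proof of Step 2}\label{sec::step2}
We prove Theorem \ref{theo::one}.
For null pairs it is contained in Proposition \ref{prop::kac} (2), which also shows that (c) is sufficient.
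The truncations of the pairs in (b) are $(A_1^{(1)},2\delta)$ and $(A_2^{(2)},2\delta)$, so (b) is sufficient too.
It remains to show that (a) is sufficient, and that a pair of multiplicity one which is not null satisfies (a) or (b).

\subsection{Reduction to one component}
If $(A,\beta)$ is not null and has multiplicity one, then $\Gamma(A)$ is a tree by Lemma \ref{lem::cycle}.
So we may assume that $\Gamma(A)$ is a tree.
Cut it at all the vertices of coefficient $1$.
By Corollary \ref{cor::cut}, $m_A(\beta)$ is the product of the multiplicities of the pieces.
An edge with coefficients $(1,1)$ contributes $1$.
Every other piece consists of a component $C$ of $\{i\mid\beta_i\geq2\}$ and its neighbours, which are leaves of the piece.
It is dominant, and it either has a coefficient $1$ or is the whole pair.

We may therefore assume that $(A,\beta)$ is one such piece and is not null.
By Lemma \ref{lem::truncation}, we may also assume that
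\begin{equation}\label{equ::normal}
b_{ji}\leq1\quad\text{whenever }\beta_j=1 .
\end{equation}
This does not affect whether $C$ is a string.
Now $\langle h_i,\beta\rangle\leq0$ for all $i\in I$, so Lemma \ref{lem::arm} applies to every arm.

Suppose that $C$ is a string, and let $u_1j$ be its distinguished edge.
Then $I\setminus\{j\}$ is of type $A$ and $V(\Lambda^j)$ is a symmetric power of the natural module.
Hence $m_A(\beta)=1$, and (a) is sufficient.
In the next two subsections we assume that $m_A(\beta)=1$.

\subsection{Branch vertices and multiple edges}
\begin{Lemma}
If $b_{ij},b_{ji}\geq2$ for some edge $ij$, then $\beta=2\alpha_i+2\alpha_j$.
\end{Lemma}
\begin{proof}
By \eqref{equ::normal}, $(A^{(1)}_1,2\delta)$ is a minor.
Since $p(2)=2$, Lemma \ref{lem::partition} gives $I=\{i,j\}$.
Say $\beta_i\geq\beta_j$, and assume that $\beta_i\geq3$.
If $b_{ij}=2$, then $\beta_i=\beta_j$ by dominance, and $b_{ji}\geq3$ because the pair is not null.
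So, after possibly exchanging $i$ and $j$, we have $\beta_i\geq3$ and $b_{ij}\geq3$.
There are then no relations in degrees $\leq3\alpha_i+2\alpha_j$.
The free Lie algebra has dimension $2$ in this degree, a contradiction.
\end{proof}

From now on, every multiple edge has one of its two entries equal to $1$.

\begin{Lemma}\label{lem::single}
The tree $\Gamma(A)$ is a path with exactly one multiple edge.
\end{Lemma}
\begin{proof}
All vertices other than leaves have coefficient at least $2$.
By \eqref{equ::normal}, a multiple edge $vj$ makes $j$ a terminal of type (O) or (I) at $v$.
Hence Lemma \ref{lem::terminal} excludes a vertex of degree at least $4$.
Applied to the connecting path, it also excludes two branch vertices, two multiple edges, and a branch vertex together with a multiple edge.
Since $A$ is not of finite type, it remains to exclude a tree consisting of three arms at one vertex.

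Let $z$ be the coefficient of the branch vertex, and let $\sigma_1\leq\sigma_2\leq\sigma_3$ be the slopes.
Dominance at the branch vertex says that $\sigma_1+\sigma_2+\sigma_3\leq z$.
We apply Lemma \ref{lem::arm} in three cases.
\begin{itemize}
\item Suppose $z>2\sigma_3$.
All three arms dominate $(3,2,1)$, so $(E_6^{(1)},\delta)$ is a minor.
\item Suppose $3\sigma_2<z\leq2\sigma_3$.
The first two arms dominate $(4,3,2,1)$, and $z-\sigma_3\geq2$.
So $(E_7^{(1)},\delta)$ is a minor.
\item Suppose $z\leq2\sigma_3$ and $z\leq3\sigma_2$.
Then $\sigma_3\geq\sigma_1+\sigma_2$, so $z\geq2\sigma_1+2\sigma_2$, and hence $\sigma_2\geq2\sigma_1$.
Thus $z>5\sigma_1$, $z-\sigma_2\geq4$, $z-2\sigma_2\geq2$ and $z-\sigma_3\geq3$.
So $(E_8^{(1)},\delta)$ is a minor.
\end{itemize}
These minors have multiplicities $6$, $7$ and $8$, which is impossible.
\end{proof}

\subsection{A path with one multiple edge}
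Let $ij$ be the multiple edge, with $b:=b_{ij}\geq2$ and $b_{ji}=1$.
The rest of the graph consists of an arm at $i$ with coefficients $x_0,x_1,\ldots$ and slope $\sigma$, and an arm at $j$ with coefficients $y_0,y_1,\ldots$ and slope $\sigma'$.
Dominance at $i$ and $j$ gives
\begin{equation}\label{equ::edge}
y_0+\sigma'\leq x_0\leq by_0-\sigma .
\end{equation}
If $y_0=1$, then $j$ is a leaf and $C$ is a string with $u_1=i$, so (a) holds.
The next lemma therefore completes the proof of Theorem \ref{theo::one}.

\begin{Lemma}
If $y_0\geq2$, then $\beta=4\alpha_i+2\alpha_j$ and $b\geq5$.
\end{Lemma}
\begin{proof}
Suppose $b=2$.
Then \eqref{equ::edge} gives $y_0\geq\sigma+\sigma'$ and $x_0\geq\sigma+2\sigma'$.
If $\sigma'\geq\sigma$, then $(x_0,x_1,x_2)\geq(3,2,1)$ and $(y_0,y_1)\geq(2,1)$, so $(E_6^{(2)},\delta)$ is a minor.
If $\sigma'<\sigma$, then $(x_0,x_1)\geq(4,2)$ and $(y_0,y_1,y_2)\geq(3,2,1)$, so $(F_4^{(1)},\delta)$ is a minor.
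Their multiplicities are $2$ and $4$.
Hence $b\geq3$.

By \eqref{equ::edge}, $x_0\geq3$.
If $y_1\geq1$, then $(G_2^{(1)},\delta)$ is a minor of multiplicity $2$.
Hence $y_1=0$ and $x_0\geq2y_0\geq4$.

Suppose $b=3$.
Then $\sigma\leq3y_0-x_0\leq x_0/2$, so $x_1\geq2$ and $(D_4^{(3)},2\delta)$ is a minor.
By Lemma \ref{lem::partition}, it uses every vertex.
But then $A$ has type $D_4^{(3)}$ and the pair is null.
Hence $b\geq4$.

Now $(A_2^{(2)},2\delta)$ is a minor, so $I=\{i,j\}$ by Lemma \ref{lem::partition}.
Since the pair is not null, $b\geq5$.
If $x_0\geq5$, consider the minor $5\alpha_i+2\alpha_j$ with $b'_{ij}=5$.
By Lemma \ref{lem::levels} (3), its multiplicity is that of the zero weight in
$\bigl(\bigwedge^2V(5\Lambda_i)\bigr)/V(8\Lambda_i)\simeq V(4\Lambda_i)\oplus V(0)$, which is $2$.
Hence $x_0=4$ and $y_0=2$.
\end{proof}

\begin{Cor}\label{cor::two}
A reduced pair which is not null has multiplicity at least $2$.
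\end{Cor}
\begin{proof}
Assume that the multiplicity is $1$.
We have just shown that (a) or (b) holds, and a reduced pair satisfying (b) is null.
So (a) holds.
The vertices of coefficient $1$ are leaves whose neighbours have coefficient at least $2$.
Hence the tree consists of one string $u_1,\ldots,u_r$ and its neighbours.
Let $u_1j$ be the distinguished edge, so that the other vertices form an arm at $u_1$.
Since $b_{u_1j}\leq\beta_{u_1}=x_0$, dominance at $u_1$ gives $2x_0\leq x_0+x_1$.
This contradicts Lemma \ref{lem::arm}.
\end{proof}

\section{Proof of Step 3}\label{sec::step3}
We prove Theorem \ref{theo::bound}.
Let $(A,\beta)$ be as in that theorem, and let $A^\circ$ be a symmetrizable matrix on $I$ with truncation $A$.
Put $m=m_A(\beta)$ and $M=\max_i\beta_i$.
By Corollary \ref{cor::two}, $m\geq2$.
We write $X\lesssim Y$ if $X\leq cY(\log m)^c$ for an absolute constant $c$.

We use two thresholds,
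$$
\tau:=c_1\lceil\log m\rceil^2\qquad\text{and}\qquad T:=c_2m .
$$
Here $c_1$ is a sufficiently large absolute integer, and $c_2$ is an absolute integer such that $T\geq\max(\tau,4m)$ for all $m\geq2$.

\subsection{Vertices with large coefficient}
\begin{Lemma}\label{lem::finite}
Every connected component of $\{i\mid\beta_i\geq\tau\}$ is of finite type.
\end{Lemma}
\begin{proof}
By the classification of finite and affine diagrams, a component which is not of finite type has an affine minor $D$.
Let $\delta$ be its null root and $n=\lfloor\tau/18\rfloor$, so that $3n\delta\leq\beta$.
If $D$ misses a vertex of $I$, then $m\geq p(n)$ by Lemma \ref{lem::partition}.

Suppose that $D$ uses every vertex.
Then $D\neq A$, since the pair is not null.
Hence $A^\circ\delta\leq0$ and $A^\circ\delta\neq0$.
So $\delta$ and $2\delta$ are imaginary roots of $\g(A^\circ)$ of negative norm.
Choose nonzero root vectors for them.
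They are linearly independent elements of a free Lie algebra, by Proposition \ref{prop::kac} (3), so they generate a subalgebra freely by the Shirshov--Witt theorem.
Thus $m\geq m_A(3n\delta)=m_{A^\circ}(3n\delta)$ is at least the dimension of the free Lie algebra on two generators in degree $(n,n)$.

Both lower bounds exceed $2^{\sqrt n}$ for large $n$.
This is impossible when $c_1$ is large.
\end{proof}

Our next aim is to show that $M\lesssim m$, so we assume $M\geq T$ until the end of Subsection \ref{sec::coefficients}.
Let $C$ be a connected component of $\{i\mid\beta_i\geq T\}$ containing a vertex of coefficient $M$.
It is of finite type by Lemma \ref{lem::finite}.
We call an edge $ij$ with $i\in C$ and $j\notin C$ \emph{heavy} if $b_{ij}\geq T$, and \emph{light} otherwise.

\begin{Lemma}\label{lem::heavy}
If $ij$ is a heavy edge, then $C$ is of type $A$, the vertex $i$ is an extremity of $C$, and $\beta_j=1$.
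There is at most one heavy edge.
\end{Lemma}
\begin{proof}
Assume that $C$ is not a diagram of type $A$ with extremity $i$.
Then some path in $C$ starting at $i$, possibly with only one vertex, has a terminal inside $C$ at its last vertex.
The vertex $j$ is a terminal of type (O) at $i$.
The minor in the proof of Lemma \ref{lem::terminal} has multiplicity at least $2$, coefficient $1$ at $j$, other coefficients at most $2$, and $b'_{ij}=2$.
Scaling it by $m$ at $j$ gives a minor of $(A,\beta)$, because $2m\leq T$.
Its multiplicity is at least $m+1$, a contradiction.

Assume that $\beta_j\geq2$.
Take $L=\{i\}$, $b'_{ij}=2m+4$ and $b'_{ji}=1$.
The $\mathfrak{sl}_2$-module in Lemma \ref{lem::levels} (3) has $m+1$ irreducible summands, all of even highest weight.
Its zero weight has depth $2m+4\leq T$ and multiplicity $m+1$, a contradiction.

Assume that $i'j'$ is a second heavy edge, and let $L$ be the path from $i$ to $i'$ in $C$.
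If $j'=j$, then $L\cup\{j\}$ carries a cycle with simple edges and all coefficients $1$, of multiplicity at least $2$.
Scaling it by $m$ at $j$ gives a contradiction.
If $j'\neq j$, keep only $L$ and the two heavy edges, with $b'_{ij}=b'_{i'j'}=m+1$.
Let $E$ be the natural module for $L$.
The module in Lemma \ref{lem::levels} (2) is isomorphic to $S^mE\otimes S^mE^*$.
Its zero weight has depth $m+1$ and multiplicity $\dim S^mE\geq m+1$, again a contradiction.
\end{proof}

\subsection{Light edges}
The \emph{load} at a vertex $i\in C$ is
$$
\lambda_i:=\sum_{ij\text{ light}}b_{ij}\beta_j .
$$
For a light edge, both $b_{ij}$ and $\beta_j$ are smaller than $T$.
If $\beta_j\geq\tau$, then $b_{ij}\leq3$ by Lemma \ref{lem::finite}.
Hence
\begin{equation}\label{equ::load}
b_{ij}\beta_j\leq\tau\max(b_{ij},\beta_j)\lesssim m .
\end{equation}
By Lemma \ref{lem::star}, the set $C$ has $O(\log m)$ outer neighbours.
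Therefore $\lambda_i\lesssim m$ for every $i\in C$.
We number the vertices of $C$ by $1,\ldots,r$.

\begin{Lemma}\label{lem::load}
If $C$ is of type $A_r$, then $\sum_{\tau<s\leq r-\tau}\lambda_s\leq1$.
If $C$ is of type $B_r$, $C_r$ or $D_r$ with $r>\tau+1$, then $\lambda_s=0$ for every $s>\tau$ which is not a spin vertex, and the total load on the spin vertices is at most $1$.
\end{Lemma}
\begin{proof}
Put $t=\lfloor\tau/4\rfloor$.
As $c_1$ is large, we have $2t+6\leq\tau\leq T$ and $C_t>m$.

If $\lambda_s\geq1$, we keep $C$ and one light edge at $s$, made simple.
This produces the module $V(\Lambda_s)$.
Suppose next that a set $X\subseteq C$ has total load at least $2$.
Then one of the following holds for the light edges at $X$:
their entries $b_{sj}$ at a single vertex $j$ add up to at least $2$;
they reach two different vertices $j,j'$;
or they reach a vertex $j$ with $\beta_j\geq2$.
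By Lemma \ref{lem::levels} with $L=C$, each case produces a quadratic module for some $a,b\in X$.

Every weight of depth at most $T$ in these modules corresponds to a minor of $(A,\beta)$.
If one of the claims failed, Lemma \ref{lem::classical} (1)--(3) would give such a weight of multiplicity greater than $m$.
\end{proof}

Consequently, in every type, $O(\tau)$ vertices of $C$ have a nonzero load.
The number of light edges is therefore $\lesssim1$, and
$$
\Sigma:=\sum_{s\in C}\lambda_s\lesssim m .
$$

\subsection{The bound on the coefficients}\label{sec::coefficients}
\begin{Prop}\label{prop::no-heavy}
If there is no heavy edge, then $M\lesssim m$.
\end{Prop}
\begin{proof}
Dominance gives $\langle h_s,\beta|_C\rangle\leq\lambda_s$ for $s\in C$.
If $C$ is of exceptional type, then $M=O(\Sigma)$, because $A_C^{-1}$ has bounded non-negative entries.

(1) Suppose that $C$ is of type $A_r$.
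Put $d_s:=\beta_s-\beta_{s-1}$ for $1\leq s\leq r+1$, where $\beta_0$ and $\beta_{r+1}$ are read as $0$.
Then $d_s-d_{s+1}\leq\lambda_s$, $d_1>0$ and $d_{r+1}<0$.
Hence $|d_s|\leq\Sigma$ for all $s$, and so $\beta_s\leq\tau\Sigma$ if $s\leq\tau$ or $s>r-\tau$.

Let $\tau<s\leq r-\tau$.
If $\beta_s$ exceeded both $\beta_\tau$ and $\beta_{r-\tau+1}$, then a positive term would precede a negative term in the integer sequence $d_{\tau+1},\ldots,d_{r-\tau+1}$.
This requires $\sum_{\tau<u\leq r-\tau}\lambda_u\geq2$, contrary to Lemma \ref{lem::load}.
Thus $M\leq\tau\Sigma$.

(2) Suppose that $C$ is of type $B_r$, $C_r$ or $D_r$.
Write $\beta|_C=\sum d_s\epsilon_s$ with $d_s\in\Z$.
Put $r'=r-1$ in type $D_r$, and $r'=r$ otherwise.
Every coefficient of $\beta|_C$ is at most $d_1+\cdots+d_s$ for some $s\leq r'$.
Dominance gives $d_s-d_{s+1}\leq\lambda_s$ for $s<r'$.
It also gives, in the three types respectively,
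$$
2d_{r'}\leq\lambda_r,\qquad d_{r'}\leq\lambda_r,\qquad2d_{r'}\leq\lambda_{r-1}+\lambda_r .
$$
Hence $d_s\leq\Sigma$ for all $s\leq r'$.
If $r>\tau+1$, then Lemma \ref{lem::load} and integrality give $d_s\leq0$ for $\tau<s\leq r'$.
Thus $M\leq(\tau+1)\Sigma$.
\end{proof}

\begin{Prop}\label{prop::heavy}
If there is a heavy edge, then $M\lesssim m$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem::heavy}, $C$ is of type $A_r$ and we may assume that the heavy edge is $1j$, with $\beta_j=1$.
Define $d_s$ as in part (1) of the previous proof.
Since the pair is reduced, $b_{1j}\leq\beta_1$.
So dominance at the vertex $1$ gives $-d_2\leq\lambda_1$, and then $-d_{s+1}\leq\lambda_1+\cdots+\lambda_s$ for all $1\leq s\leq r$.
Summing these inequalities, we get
$$
M\leq\sum_{s=1}^r(r+1-s)\lambda_s=\Sigma+\sum_{s=1}^r(r-s)\lambda_s .
$$
Let $sj'$ be a light edge and $x:=\max(b_{sj'},\beta_{j'})$.
The number of light edges is $\lesssim1$, so by \eqref{equ::load} it is enough to prove that $x(r-s)<m$.

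Assume the contrary.
Put $n:=\min(r-s,m)$ and $y:=\lceil m/n\rceil$.
Then $y\leq x$ and $m\leq yn\leq2m$, so $y(n+1)\leq T$.
Keep only $C$ and the edges $1j$ and $sj'$, make the edge $sj'$ simple, and give $j'$ coefficient $1$.
\begin{itemize}
\item If $j'=j$, then $s\geq2$.
Take $b'_{1j}=n$.
This produces the module $V(n\Lambda_1+\Lambda_s)$.
\item If $j'\neq j$, take $b'_{1j}=n+1$.
By Lemma \ref{lem::levels} (2) and Pieri's rule, this produces the module $V(n\Lambda_1+\Lambda_{s+1})$.
\end{itemize}
In both cases, Lemma \ref{lem::classical} (4) gives a minor of multiplicity at least $n+1$ whose coefficients on $C$ are at most $n+1$.

If $j'=j$, then $x=b_{sj}$.
In this case, and also when $j'\neq j$ and $x=\beta_{j'}$, scaling by $y$ at $j$ gives a minor of $(A,\beta)$.
Its multiplicity is at least $yn+1>m$.

In the remaining case, $j'\neq j$ and $x=b_{sj'}$.
Take instead $b'_{1j}=y(n+1)$ and $b'_{sj'}=y$.
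By Pieri's rule, the module in Lemma \ref{lem::levels} (2) contains $V(y(n\Lambda_1+\Lambda_{s+1}))$.
By Lemma \ref{lem::scaling}, it has a weight of depth at most $y(n+1)$ and multiplicity at least $yn+1>m$.
Every case leads to a contradiction.
\end{proof}

\subsection{The bound on the number of vertices}
We now know that $M\lesssim m$.
The following proposition completes the proof of Theorem \ref{theo::bound}.

\begin{Prop}
We have $|I|\lesssim m$.
\end{Prop}
\begin{proof}
We first count the components of $\{i\mid\beta_i\geq2\}$.
Choose a spanning tree of $\Gamma(A)$.
By Lemma \ref{lem::cycle}, at most $2(\log m)^2$ components meet an omitted edge.
Form a minor by deleting the omitted edges and lowering the coefficients on these components to $1$.
Cut this tree at its vertices of coefficient $1$.
Each of the other components, together with its neighbours, gives a piece which is reduced and not null.
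By Corollaries \ref{cor::cut} and \ref{cor::two}, there are at most $\log m$ such pieces.
So the number of components is $\lesssim1$.

Every leaf of $\Gamma(A)$ lies in a component or is adjacent to one.
Remove from a component the leaves of $\Gamma(A)$ that it contains.
If nothing remains, the component accounts for at most two leaves.
Otherwise it accounts for $O(\log m)$ leaves, by Lemma \ref{lem::star}.
So the number of leaves is $\lesssim1$.
Together with Lemma \ref{lem::cycle}, this shows that $\Gamma(A)$ is a union of $\lesssim1$ maximal paths, possibly closed, whose inner vertices have degree $2$.

Let $v_0,\ldots,v_k$ be one of these paths.
If it lies on a cycle, then $k\leq m+1$.
Otherwise all its edges are bridges, so those of its vertices that are not leaves are cut vertices and have coefficient at least $2$.
Call $v_s$ \emph{special} if it has degree at least $3$ or lies on a multiple edge of the path.
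There is a special vertex, since $A$ is not of finite type.
Let $v_a$ and $v_b$ be the first and the last one.

The parts $v_a,\ldots,v_0$ and $v_b,\ldots,v_k$ are arms, so $a<M$ and $k-b<M$ by Lemma \ref{lem::arm}.
Suppose that $b-a\geq2$.
There is a terminal of type (F) at $v_a$, or else $v_a$ is a terminal of type (O) or (I) at $v_{a+1}$.
The same holds at the other end, and the two terminals are disjoint because the edges of the path are bridges.
Lemma \ref{lem::terminal} gives $b-a\leq m$.
In all cases, $k\leq2M+m\lesssim m$.
\end{proof}

\section{Weight multiplicities and cyclotomic quiver Hecke algebras}
We now translate the results into statements about integrable highest weight modules.
Throughout, $A$ is symmetrizable, with $d_ia_{ij}=d_ja_{ji}$ for positive integers $d_i$.

\subsection{Weights of multiplicity one}
Let $\Lambda$ be a dominant integral weight.
Define $A^\Lambda$ on $I\sqcup\{\infty\}$ by $b_{i\infty}=\langle h_i,\Lambda\rangle$ and $b_{\infty i}=d_i\langle h_i,\Lambda\rangle$.
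This matrix is symmetrizable.
The construction is standard; see \cite{FF,BKM}, and \cite{CB} for its use with quiver varieties.
Lemma \ref{lem::levels} (1) gives
\begin{equation}\label{equ::weight}
\dim V(\Lambda)_{\Lambda-\beta}=m_{A^\Lambda}(\alpha_\infty+\beta).
\end{equation}

\begin{proof}[Proof of the Corollary]
Since $\Lambda-\beta$ is a weight, $\alpha_\infty+\beta$ is a root, and so its support is connected.
For $i\in I$ we have $\langle h_i,\alpha_\infty+\beta\rangle=-\langle h_i,\Lambda-\beta\rangle\leq0$.
Hence the restriction to the support is a dominant pair.
It has a coefficient equal to $1$, so it is not null and does not satisfy condition (b) of Theorem \ref{theo::one}.
By Section \ref{sec::step2}, it has multiplicity one if and only if (a) holds.
This proves that (1) and (3) are equivalent.
By the categorification theorem of Kang and Kashiwara \cite{KK}, the number of simple $R^\Lambda(\beta)$-modules is $\dim V(\Lambda)_{\Lambda-\beta}$.
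So (1) and (2) are equivalent.
\end{proof}

\begin{example}
The list of \cite{BZ} consists of the following cases, where $\beta$ has full support.
\begin{itemize}
\item Type $A_r$, with $\Lambda$ a multiple of $\Lambda_1$, up to the diagram symmetry.
\item Type $B_r$, with $\Lambda$ a multiple of $\Lambda_1$ and $\beta_r=1$.
\item Type $G_2$, with $\Lambda$ a multiple of $\Lambda_2$ and $\beta_1=1$.
\item Type $G_2$, with $\Lambda=\Lambda_1$ and $\beta=2\alpha_1+\alpha_2$.
\end{itemize}
In the first three cases, the distinguished edge of the string, if there is a string, leads to $\infty$.
In the last case it is the triple edge, and $\infty$ is the vertex $v$ at the other side of the string.
\end{example}

\subsection{Weights of bounded multiplicity}
Combining \eqref{equ::weight} with Theorem \ref{theo::bound}, we obtain a lower bound for the number of simple modules which does not depend on the Lie type or on the level.

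\begin{Cor}
There is an absolute constant $c'$ with the following property.
If $\alpha_\infty+\beta$ is a reduced root of $A^\Lambda$ and $R^\Lambda(\beta)$ has $m$ simple modules, then $m\geq2$ and the height of $\beta$ is at most $c'm^2(\log m)^{c'}$.
\end{Cor}

\begin{rem}
Let $A$ be symmetric.
The number \eqref{equ::weight} counts the irreducible components of the central Lagrangian fibre of a Nakajima quiver variety \cite{N}, and $m_A(\beta)$ is the constant term of the Kac polynomial of the corresponding quiver \cite{H}.
Theorem \ref{theo::one} therefore determines when this fibre is irreducible and when this constant term equals $1$.
\end{rem}

\end{document}
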